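\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\1}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\partial}
\newcommand{\CD}{\mathbb{C}[\partial]}
\newcommand{\Lie}{\mathit{Lie}}
\newcommand{\YY}{\mathcal{Y}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Growth of Vertex Algebras and Commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the commutator ideal of a finite vertex algebra has
square zero, and that reduced vertex algebras of polynomial growth are
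commutative. No superpolynomial bound on the growth has the same
effect. Non-commutative simple vertex algebras grow at least like
$e^{\varepsilon\sqrt d}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks how large a vertex algebra has to be in order to be
non-commutative. A vertex algebra \cite{B,K} attaches to each vector
$a$ of a space $V$ a field
$$Y(a,z)=\sum_{j\in\Z}a_{(j)}z^{-j-1}$$
acting on $V$. The products $a_{(j)}b$ with $j\ge0$ govern the
commutators of these fields. Together with the translation operator
$\D$, they make $V$ into a Lie conformal algebra $V^\Lie$. Their span
$[V,V]$ is an ideal of the vertex algebra \cite{D1}, and it vanishes
exactly when $V$ is a commutative associative algebra with a
derivation.

Finite-dimensional vertex algebras are commutative, whereas the usual
examples from Conformal Field Theory grow faster than any polynomial.
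The study of the range in between was begun by D'Andrea \cite{D2}. He
pointed out that no interesting examples of polynomial growth, such as
simple ones, were known, and he treated the first case, that of
\emph{finite} vertex algebras: those that are finitely generated over
$\CD$. He proved that $V^\Lie$ is then solvable, and that $V$ is
commutative if it is simple. His main theorem states that $V^\Lie$ is
nilpotent if $V$ is finite and \emph{reduced}, i.e., has no non-zero
ideal of square zero.

D'Andrea and Marchei \cite{DM} later showed that the ideal
$V^{[\infty]}$ on which the lower central series of a finite vertex
algebra stabilizes has square zero, and is complemented by a
subalgebra $U$ with $U^\Lie$ nilpotent. They also gave an example with
$V^{[\infty]}\neq0$. Recently, Omirov and Tan \cite{OT} proved that
these Cartan subalgebras $U$ are conjugate under inner automorphisms.
We know of no earlier result covering general vertex algebras of
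polynomial growth. Our aim is to sharpen the conclusion of D'Andrea's
theorem, and then to find the growth conditions under which the
sharper conclusion holds.

Section \ref{generalities} fixes notation and describes a family of
examples against which our bounds are tested. In Section \ref{finite}
we prove that
$$[V,V]\cdot[V,V]=0$$
in every vertex algebra of finite rank over $\CD$ (Theorem
\ref{squarezero}). Thus the square-zero property found in \cite{DM} for
$V^{[\infty]}$ holds for the whole commutator ideal. In particular
$V^\Lie$ has derived length at most two, and a reduced finite vertex
algebra is commutative.

Section \ref{residues} is the technical core of the paper. It turns a
non-zero product of $n$ commutators into a non-zero differential
operator on symmetric polynomials in $n$ variables, and bounds the
rank of this operator from below.

The main results are deduced in Section \ref{growth}. They hold with no
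grading, but are easiest to state when $V=\bigoplus_d V_d$ is graded.
Theorem \ref{main} gives, for every $n\geq1$,
$$[V,V]^n\neq0\quad\Longrightarrow\quad
\liminf_{d\to\infty}\frac{\dim V_d}{d^{\,n-1}}\ge\frac1{n!\,(n-1)!},$$
and both the exponent and the constant are optimal. Hence \emph{every
reduced vertex algebra of polynomial growth is commutative} (Corollary
\ref{reducedcommutative}). This explains the lack of examples noted in
\cite{D2}. For simple vertex algebras the gap is much wider: by Theorem
\ref{gap}, a non-commutative one satisfies
$\dim V_d\ge e^{\varepsilon\sqrt d}$ for some $\varepsilon>0$ and all
large $d$. Up to the value of $\varepsilon$, this is the growth of the
free boson.

Finally, Section \ref{slow} shows that polynomial growth is the exact
threshold for reduced vertex algebras. Below any prescribed
superpolynomial function we construct a non-commutative vertex algebra
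without zero divisors (Theorem \ref{slowexample}).

The proofs do not use a Virasoro element, nor the structure theory of
finite Lie conformal algebras \cite{DK} on which \cite{D2,DM} rest. The
argument of Section \ref{finite} develops an idea from \cite{D1}, where
the exponential term of the Wick formula \eqref{wick} is separated from
the polynomial ones in order to show that $[V,V]$ is an ideal.

\section{Generalities on vertex algebras}\label{generalities}

\subsection{Fields and $\lambda$-brackets}

All vector spaces are complex. We refer to \cite{K} for the definition
of a vertex algebra $(V,Y,\1,\D)$ and for the standard identities
below. We often write $a(z)$ for $Y(a,z)$. The $\lambda$-bracket
$[a_\lambda b]=\sum_{j\ge0}\lambda^ja_{(j)}b/j!$ satisfies
\begin{equation}\label{sesqui}
[a_\lambda\D b]=(\D+\lambda)[a_\lambda b].
\end{equation}
Let $\delta_j(z,w)$ be the expansion of $(z-w)^{-j-1}$ in non-negative
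powers of $w$, minus its expansion in non-negative powers of $z$. It is
homogeneous of degree $-j-1$, and $(z-w)\delta_j=\delta_{j-1}$, with
$\delta_{-1}=0$. One has
\begin{align}
[a(z),b(w)]&=\sum_{j\ge0}Y(a_{(j)}b,w)\,\delta_j(z,w),\label{ope}\\
[a_{(m)},b(w)]&=\sum_{j\ge0}\binom mj w^{m-j}\,Y(a_{(j)}b,w),
\label{modes}\\
Y(a_{(m)}b,w)&=\Res_z\bigl((z-w)^ma(z)b(w)-(-w+z)^mb(w)a(z)\bigr).
\label{product}
\end{align}
The generating series of \eqref{modes} over $m\ge0$ is the Wick formula
of \cite{BK,D1}:
\begin{equation}\label{wick}
[a_\lambda Y(b,z)c]=e^{\lambda z}Y([a_\lambda b],z)c+Y(b,z)[a_\lambda c].
\end{equation}

A series $u_1(z_1)\cdots u_m(z_m)\1$ belongs to
$V((z_1))\cdots((z_m))$. This is a vector space over the field
$\C((z_1))\cdots((z_m))$, so non-zero polynomial factors can be
cancelled in it. We call $N\ge1$ a \emph{locality bound} for
$u_1,\dots,u_m$ if $(z-w)^N[u_i(z),u_j(w)]=0$ for all $i,j$. In that
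case
$$\prod_{i<j}(z_i-z_j)^N\,u_1(z_1)\cdots u_m(z_m)\1$$
does not depend on the order of the operators $u_i(z_i)$, and therefore
lies in $V[[z_1,\dots,z_m]]$.

The \emph{centre} of $V$ is
$Z=\{v\mid[a_\lambda v]=0\text{ for all }a\in V\}$. By \eqref{sesqui},
$\D v\in Z$ if and only if $v\in Z$. Hence $\D$ acts injectively on
$V/Z$.

\subsection{Ideals and nilpotent elements}

For subspaces $A,B\subset V$, let $A\cdot B$ be the span of the
$a_{(j)}b$ with $a\in A$, $b\in B$, $j\in\Z$, and let $[A,B]$ be the
span of those with $j\ge0$. An \emph{ideal} is a $\D$-stable subspace
$I$ with $V\cdot I\subset I$. By \cite[Theorem 5.1]{D1}, $[V,V]$ is
always an ideal. We say that $V$ is \emph{commutative} if $[V,V]=0$.

The powers of an ideal are $I^1=I$ and $I^{n+1}=I\cdot I^n$. (In
\cite{D2} the same symbol denotes iterated squares.) Thus $I^n$ is
spanned by the coefficients of the series $u_1(z_1)\cdots u_n(z_n)\1$
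with $u_i\in I$. We call $V$ \emph{reduced} if $I^2\ne0$ for every
ideal $I\neq0$. Simple vertex algebras are reduced. The next lemma is
known (see \cite{D2,Lin} on nilpotent elements), and we prove it for
completeness.

\begin{lemma}\label{nonilpotents}
If $V$ is reduced and $0\ne c\in V$, then $c(z_1)\cdots c(z_n)\1\ne0$
for all $n$.
\end{lemma}
\begin{proof}
Put $\Ann u=\{x\in V\mid x(z)u(w)\1=0\}$. By locality and cancellation,
$x\in\Ann u$ if and only if $u\in\Ann x$. For the same reason, if
$x\in\Ann u$ and $v\in V$, then both $v(y)x(z)u(w)\1$ and
$x(z)v(y)u(w)\1$ vanish. Since $\Ann u$ is $\D$-stable, \eqref{product}
shows that it is an ideal.

Suppose that the statement fails, and take $n\ge2$ minimal. Let $u$ be a
non-zero coefficient of $c(z_2)\cdots c(z_n)\1$. Then $c(z)u=0$, so
$c(z)\D^ku=0$ for all $k$ by translation invariance, and $c\in\Ann u$.
As $u$ lies in the ideal generated by $c$, the ideal $I$ generated by
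$u$ is contained in $\Ann u$. For $x\in I$ we get $u\in\Ann x$, whence
$I\subset\Ann x$. Thus $I^2=0$, a contradiction.
\end{proof}

\subsection{Growth}

A \emph{grading} is a decomposition $V=\bigoplus_{d\in\Z}V_d$ such that
$\1\in V_0$ and $a_{(j)}b\in V_{d+d'-j-1}$ for $a\in V_d$,
$b\in V_{d'}$. Then $\D V_d\subset V_{d+1}$, and $Z$ is a graded
subspace. We do not require the $V_d$ to be finite-dimensional, or to
vanish for $d\ll0$. In the absence of a grading, we measure growth in
the manner of Gelfand and Kirillov.

\begin{defn}
For a finite subset $S\subset V$, let $\gamma_S(d)$ be the dimension of
$$V_S(d)=\operatorname{span}\Bigl\{(u_1)_{(j_1)}\cdots(u_l)_{(j_l)}\1
\Bigm| l\geq 0,\ u_i\in S,\ \sum_i(1+|j_i|)\le d\Bigr\}.$$
We say that $V$ has \emph{polynomial growth} if each $\gamma_S$ is
bounded by a polynomial, whose degree may depend on $S$.
\end{defn}

If $V$ is graded, then $V_S(d)\subset V_{\le Cd}$ for some constant $C$
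depending on $S$. So $V$ has polynomial growth whenever
$\dim V_{\le d}$ is bounded by a polynomial.

Let $p_n(d)$ be the number of partitions of $d$ into parts of size at
most $n$, or equivalently into at most $n$ parts; it is $0$ for $d<0$.
For $n\geq1$ it counts the $(\alpha_2,\dots,\alpha_n)\in\N^{n-1}$ with
$\sum i\alpha_i\le d$. In particular it is non-decreasing in $d$, and
\begin{equation}\label{partitions}
p_n(d)\sim\frac{d^{\,n-1}}{n!\,(n-1)!}\quad(d\to\infty),\qquad
p_n(n^2)\ge2^{n-1}.
\end{equation}
The inequality follows by taking all $\alpha_i\in\{0,1\}$.

\subsection{Non-commutative vertex algebras of polynomial growth}

\begin{ex}\label{truncated}
Let $H=\C[c,x_1,x_2,\dots]$ be the Heisenberg vertex algebra with its
level $c$ kept as a variable. It is generated by $c$ and $a=x_1$. The
field $Y(c,z)$ is multiplication by $c$, and
$$a_{(-m)}=x_m,\qquad a_{(0)}=0,\qquad
a_{(m)}=mc\,\frac{\D}{\D x_m}\qquad(m\ge1).$$
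It is graded by $\deg c=0$, $\deg x_m=m$. The span of the monomials with
more than $n$ factors is stable under these operators and under the
translation operator $\sum_m mx_{m+1}\D/\D x_m$. It is therefore an
ideal. Let $H(n)$ be the quotient.

As $c=a_{(1)}a$, we have $0\neq c^n\in[H(n),H(n)]^n$. Sorting monomials
by their power of $c$ gives
$$\dim H(n)_d=p_n(d)+p_{n-1}(d)+\dots+p_1(d)\sim p_n(d)\qquad(d\geq1).$$
In particular, $H(1)=\C\1\oplus\C c\oplus\CD a$ is finite and
non-commutative; compare the example in \cite[Section 2.2]{D2}.
\end{ex}

\section{Finite vertex algebras}\label{finite}

We say that $V$ has \emph{finite rank} if $\C(\D)\otimes_{\CD}V$ is
finite-dimensional over $\C(\D)$. This is the case for every finite
vertex algebra.

\begin{thm}\label{squarezero}
If the vertex algebra $V$ has finite rank, then $[V,V]\cdot[V,V]=0$.
\end{thm}
\begin{proof}
Fix $a,a'\in V$, put $U=V[\nu]$, and define
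$$\Theta v=[a_\lambda[a'{}_{\nu-\lambda}\,v]]\in U[\lambda]
\qquad(v\in V).$$
By \eqref{sesqui}, $\Theta(q(\D)v)=q(\D+\nu)\Theta v$ for every
polynomial $q$. If $q\neq0$, then $q(\D+\nu)$ is injective on $U$, as
one sees from leading coefficients in $\nu$. It therefore preserves
degrees in $\lambda$. Choose $v_1,\dots,v_l$ such that for each $v\in V$
there is $q\ne0$ with $q(\D)v\in\sum_i\CD v_i$. Then
\begin{equation}\label{bounded}
\deg_\lambda\Theta v\le\max_i\deg_\lambda\Theta v_i
\qquad\text{for all }v\in V.
\end{equation}

Now let $b,b'\in V$, and compute $\Theta(Y(b,z)b')$ by using
\eqref{wick} twice. The result is the identity
\begin{equation}\label{threeterms}
e^{\lambda z}P_++e^{-\lambda z}P_-+P_0=0
\end{equation}
in $U[\lambda]((z))$, where
\begin{align*}
P_+&=Y([a_\lambda b],z)\,[a'{}_{\nu-\lambda}\,b'],\\
P_-&=e^{\nu z}\,Y([a'{}_{\nu-\lambda}\,b],z)\,[a_\lambda b'],\\
P_0&=e^{\nu z}\,Y(\Theta b,z)b'+Y(b,z)\Theta b'-\Theta(Y(b,z)b').
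\end{align*}
All three belong to $U((z))[\lambda]$; for the last summand of $P_0$
this is \eqref{bounded}. Take $L$ larger than their degrees in
$\lambda$, and apply $\D_\lambda^L(\D_\lambda+z)^L$ to
\eqref{threeterms}. The second and third terms are killed, leaving
$$(\D_\lambda+z)^L(\D_\lambda+2z)^LP_+=0.$$
This operator multiplies the leading coefficient in $\lambda$ by
$(2z^2)^L$, so $P_+=0$. Setting $\nu=\lambda+\mu$, we obtain
$Y([a_\lambda b],z)[a'{}_\mu b']=0$, as required.
\end{proof}

\begin{cor}
A vertex algebra $V$ of finite rank is an extension of a commutative
vertex algebra by an ideal of square zero, and $V^\Lie$ has derived
length at most two. If $V$ is reduced, then it is commutative.
\end{cor}
\begin{proof}
The ideal $[V,V]$ has square zero, and $V/[V,V]$ is commutative.
\end{proof}

\begin{rem}
Theorem \ref{squarezero} also holds for vertex superalgebras. Let $E$
be the Grassmann algebra on four generators, with $\D E=0$. The even
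part of $V\otimes E$ is a vertex algebra of finite rank. One applies
the theorem to it, after multiplying the odd elements among $a,b,a',b'$
by distinct generators of $E$.
\end{rem}

\section{Products of commutators and residues}\label{residues}

Throughout this section $n,N\ge1$ are fixed. We write
$z=(z_1,\dots,z_n)$, $w=(w_1,\dots,w_n)$, and set
$$\Delta(z)=\prod_{i<j}(z_i-z_j),\qquad\Pi=\prod_{i,j}(z_i-w_j),\qquad
r=n(N-1),\qquad k=\binom n2+nr.$$
The symbol $\Res_z$ extracts the coefficient of $(z_1\cdots z_n)^{-1}$.

\subsection{Residue operators}

Given $G\in\C[[z,w]]$, define $R_G:\C[z]\to\C[[w]]$ by
$$R_G(g)=\Res_z\ \Delta(z)^{2N}g(z)\,G(z,w)\,\Pi^{-N},$$
where $\Pi^{-N}$ is expanded in non-negative powers of the $w_j$. If $G$
and $g$ are homogeneous of degrees $s$ and $d$, then $R_G(g)$ is a
homogeneous polynomial of degree $d+s-r$. In general
$R_G=\sum_sR_{G_s}$, where the $G_s$ are the homogeneous components of
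$G$.

For a permutation $\sigma$ of $\{1,\dots,n\}$, put
$w_\sigma=(w_{\sigma(1)},\dots,w_{\sigma(n)})$ and
$$U_\sigma=\Delta(z)^{2N}G(z,w)\prod_i\prod_{j\ne\sigma(i)}(z_i-w_j)^{-N}.$$

\begin{lemma}\label{local}
Let $G$ be a polynomial, and let $w\in\C^n$ have distinct coordinates.
Then $R_G(g)(w)$ is the sum, over all permutations $\sigma$, of the
coefficient of $\prod_i(z_i-w_{\sigma(i)})^{N-1}$ in the Taylor
expansion of $gU_\sigma$ at $z=w_\sigma$.
\end{lemma}
\begin{proof}
The number $R_G(g)(w)$ is the Cauchy integral of the rational function
$\Delta(z)^{2N}gG\,\Pi^{-N}$ over a torus $|z_i|=\rho>\max_j|w_j|$. The
denominator is a product of polynomials in one variable $z_i$ each. So
the integral is the sum of the residues at the points
$(w_{f(1)},\dots,w_{f(n)})$, where $f$ runs over all self-maps of
$\{1,\dots,n\}$. If $f(i)=f(i')=j$ with $i\ne i'$, then the factor
$(z_i-z_{i'})^{2N}$ lies in the ideal generated by $(z_i-w_j)^N$ and
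$(z_{i'}-w_j)^N$, and the residue is zero. The remaining residues are
those in the statement.
\end{proof}

Let $\mathfrak a\subset\C[z,w]$ be the ideal generated by
$(z_1-w_1)^N,\dots,(z_n-w_n)^N$.

\begin{lemma}\label{nonzero}
If the polynomial $G$ does not lie in $\mathfrak a$, then $R_G\ne0$.
\end{lemma}
\begin{proof}
Expand $G$ in powers of the $z_i-w_i$, with coefficients in $\C[w]$.
Some monomial with all exponents smaller than $N$ has a non-zero
coefficient. Fix $w\in\C^n$, with distinct coordinates, at which this
coefficient does not vanish, and put
$$A_\sigma=\C[z]/\bigl((z_i-w_{\sigma(i)})^N,\ 1\le i\le n\bigr).$$
In $A_{\mathrm{id}}$ the element $U_{\mathrm{id}}$ is a unit times $G$,
hence is non-zero. Like every non-zero element of $A_{\mathrm{id}}$, it
has a multiple equal to $\prod_i(z_i-w_i)^{N-1}$. By the Chinese
Remainder Theorem there is $g\in\C[z]$ such that
$gU_{\mathrm{id}}=\prod_i(z_i-w_i)^{N-1}$ in $A_{\mathrm{id}}$, and
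$g=0$ in all other $A_\sigma$. Lemma \ref{local} gives $R_G(g)(w)=1$.
\end{proof}

\begin{lemma}\label{rank}
Let $G$ be a homogeneous polynomial with $R_G\ne0$. For all $d\in\Z$,
with at most $r$ exceptions, the restriction of $R_G$ to homogeneous
polynomials of degree $d$ has rank at least $p_n(d-k)$.
\end{lemma}
\begin{proof}
As a module over the symmetric polynomials, $\C[z]$ is generated by
monomials of degree at most $\binom n2$. So there is such a monomial
$g_0$ for which the map $h\mapsto R_G(g_0h)$ is non-zero on symmetric
polynomials. When $h$ is symmetric, its partial derivatives at
$w_\sigma$ are a permutation of those at $w$. Lemma \ref{local} and the
Leibniz rule thus give
$$R_G(g_0h)=Dh\qquad(h\text{ symmetric}),$$
where $D\ne0$ is a differential operator in $w$, of order at most $r$,
with coefficients in $\C(w)$.

Let $e_1,\dots,e_n$ be the elementary symmetric polynomials in $w$, and
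put $y_i=e_i/e_1^i$ for $2\le i\le n$. The functions
$e_1,y_2,\dots,y_n$ form a transcendence basis of $\C(w)$, and they are
local coordinates wherever $e_1\Delta(w)\ne0$. In these coordinates
$$D=\sum_{\beta\in\N^{n-1},\ |\beta|\le r}
q_\beta\Bigl(e_1\frac{\D}{\D e_1}\Bigr)\,\D_y^\beta,$$
where each $q_\beta$ is a polynomial of degree at most $r$ whose
coefficients, written on the left, lie in $\C(w)$. Order $\N^{n-1}$
first by total degree and then lexicographically, and let $\mu$ be the
largest index with $q_\mu\ne0$. There are at most $r$ integers $m$ with
$q_\mu(m)=0$. The claim is empty for $d<k$, so it is enough to prove it
when $d\ge k$ and $m=d-\deg g_0$ satisfies $q_\mu(m)\ne0$.

Choose $w^0\in\C^n$ at which all $q_\beta(m)$ are regular and
$e_1\Delta\,q_\mu(m)$ does not vanish. Put $x_i=y_i-y_i(w^0)$ and
$\|\alpha\|=\sum_i i\alpha_i$. If $\|\alpha\|\le m$, then
$e_1^mx^\alpha$ is a homogeneous symmetric polynomial of degree $m$, and
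$$e_1^{-m}D(e_1^mx^\alpha)=\sum_\beta q_\beta(m)\,\D_x^\beta x^\alpha.$$
Restrict the right-hand side to the hypersurface $e_1=e_1(w^0)$, and
expand it at $w^0$ as a power series in $x$. Every monomial that occurs
is a multiple of some $x^{\alpha-\beta}$ with $\beta$ not larger than
$\mu$. Hence, when $\alpha-\mu\in\N^{n-1}$, the smallest one is
$x^{\alpha-\mu}$: its coefficient is a positive integer times
$q_\mu(m)(w^0)$.

It follows that the polynomials $D(e_1^mx^\alpha)$ with
$\alpha\in\mu+\N^{n-1}$ and $\|\alpha\|\le m$ are linearly independent.
Their number is $p_n(m-\|\mu\|)$, which is at least $p_n(d-k)$ because
$\|\mu\|\le nr$.
\end{proof}

\subsection{The dimension estimate}

Let $V$ be any vertex algebra, and let $N$ be a locality bound for
$a_1,\dots,a_n,b_1,\dots,b_n\in V$. Denote by $B_m$ the span of the
coefficients of the monomials of total degree $m$ in
$$X(w)=\Delta(w)^N\,b_1(w_1)\cdots b_n(w_n)\1\in V[[w]],$$
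and set $F_{-1}=Z$, $F_m=Z+B_0+\dots+B_m$.

\begin{prop}\label{estimate}
Let $c_i=(a_i)_{(j_i)}b_i$, where $j_i\ge0$. Assume that some monomial
of total degree $t$ has a non-zero coefficient in
$c_1(w_1)\cdots c_n(w_n)\1$. Then
$$\dim F_m/F_{m-1}\ge p_n(m-t-3Nn^2)$$
for all $m\ge0$, with at most $r$ exceptions.
\end{prop}

Choose a linear functional $\phi$ on $V$ that does not kill the given
coefficient. Put $Q=(\Delta(z)\Delta(w)\Pi)^N$, a homogeneous polynomial
of degree $Nn(2n-1)$, and
$$G=Q\,\phi\bigl(a_1(z_1)\cdots a_n(z_n)\,b_1(w_1)\cdots b_n(w_n)\1\bigr)
\in\C[[z,w]].$$
We first translate the assumption into a property of $G$.

\begin{lemma}\label{link}
There exists $s\le t+\deg Q$ such that $G_s\notin\mathfrak a$.
\end{lemma}
\begin{proof}
Consider
$$\Gamma=\phi\bigl([a_1(z_1),b_1(w_1)]\cdots[a_n(z_n),b_n(w_n)]\1\bigr).$$
By \eqref{ope},
$\Gamma=\sum_l\Gamma_l(w)\prod_i\delta_{l_i}(z_i,w_i)$, where $l$ runs
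over $\{0,\dots,N-1\}^n$ and
$$\Gamma_l=\phi\bigl(Y((a_1)_{(l_1)}b_1,w_1)\cdots
Y((a_n)_{(l_n)}b_n,w_n)\1\bigr)\in\C((w_1))\cdots((w_n)).$$

Write $Q=Q'\prod_i(z_i-w_i)^N$, and expand the commutators in $\Gamma$
into $2^n$ signed products. Each product lies in the field of iterated
Laurent series given by the order of its factors, and becomes $G$ when
multiplied by $Q$. When multiplied by $Q'$, it therefore becomes
$G\prod_i(z_i-w_i)^{-N}$, where $(z_i-w_i)^{-N}$ is expanded in
non-negative powers of whichever of $z_i,w_i$ stands further right.
Adding up with signs,
\begin{equation}\label{deltas}
Q'\,\Gamma=G\prod_i\delta_{N-1}(z_i,w_i).
\end{equation}

Let $\Gamma'=\sum_l\Gamma'_l(w)\prod_i\delta_{l_i}(z_i,w_i)$ be the
homogeneous component of $\Gamma$ of degree $t'=t-\sum_i(j_i+1)$. Each
$\Gamma'_l$ is a homogeneous component of $\Gamma_l$, so it lies in
$\C((w_1))\cdots((w_n))$. By the choice of $\phi$, it is non-zero for
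$l=(j_1,\dots,j_n)$. Take $l$ maximal, for the componentwise order,
with $\Gamma'_l\ne0$. Then
$$\Res_z\ \prod_i(z_i-w_i)^{l_i}\,Q'\,\Gamma'
=Q'(w,w)\,\Gamma'_l(w)=\pm\Delta(w)^{4N}\Gamma'_l(w)\ne0.$$
So $Q'\Gamma'\ne0$. By \eqref{deltas},
$Q'\Gamma'=G_s\prod_i\delta_{N-1}(z_i,w_i)$ with $s=t'+\deg Q$. Since
$\mathfrak a$ annihilates $\prod_i\delta_{N-1}(z_i,w_i)$, we conclude
that $G_s\notin\mathfrak a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{estimate}]
Let $s$ be the least integer with $R_{G_s}\ne0$. By Lemmas
\ref{nonzero} and \ref{link}, it exists and $s\le t+\deg Q$. For
$g\in\C[z]$ define a linear functional on $V$ by
$$\ell_g(v)=\Res_z\ \Delta(z)^{3N}g(z)\,
\phi\bigl(a_1(z_1)\cdots a_n(z_n)v\bigr).$$
Only modes $(a_i)_{(j)}$ with $j\ge0$ occur here, so $\ell_g(Z)=0$. By
the definition of $G$,
$$\ell_g(X(w))=R_G(g).$$

Fix $m\geq0$, and let $g$ be homogeneous of degree $d=m-s+r$. Then
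$R_G(g)$ has no terms of degree less than $m$, and its component of
degree $m$ is $R_{G_s}(g)$. Thus $\ell_g$ vanishes on $F_{m-1}$, and if
it vanishes on $F_m$ then $R_{G_s}(g)=0$. Consequently
$\dim F_m/F_{m-1}$ is at least the rank of $R_{G_s}$ in degree $d$. By
Lemma \ref{rank} this rank is at least $p_n(d-k)$, for all but at most
$r$ values of $m$. Finally $d-k\ge m-t-3Nn^2$, because
$$\deg Q+k=Nn(2n-1)+\binom n2+n^2(N-1)\le3Nn^2.$$
\end{proof}

To apply the proposition we need to locate the spaces $B_m$. The
coefficient of $w^\alpha$ in $X(w)$ is a linear combination of vectors
$(b_1)_{(m_1)}\cdots(b_n)_{(m_n)}\1$ with $m_i=\beta_i-\alpha_i-1$, where
$w^\beta$ is a monomial of $\Delta(w)^N$. Hence, for every finite set $S$
containing the $b_i$,
\begin{equation}\label{ungraded}
B_0+\dots+B_m\subset V_S(m+Nn^2+2n).
\end{equation}
If $V$ is graded and the $b_i$ are homogeneous, then also
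\begin{equation}\label{graded}
B_m\subset V_{m+\eta},\qquad\eta=\sum_i\deg b_i-N\binom n2.
\end{equation}

\section{Growth of non-commutative vertex algebras}\label{growth}

\subsection{Nilpotence of the commutator ideal}

We can now prove our main theorem.

\begin{thm}\label{main}
Let $V$ be a vertex algebra with $[V,V]^n\ne0$, where $n\geq1$.
\begin{enumerate}
\item There is a set $S\subset V$ of at most $n$ elements such that
$$\liminf_{d\to\infty}\frac{\gamma_S(d)}{d^{\,n}}\ge\frac1{(n!)^2}.$$
\item If $V$ is graded, there is an integer $\kappa$ such that
$\dim V_d\ge p_n(d-\kappa)$ for all $d$. In particular
$$\liminf_{d\to\infty}\frac{\dim V_d}{d^{\,n-1}}\ge\frac1{n!\,(n-1)!}.$$
\end{enumerate}
\end{thm}
\begin{proof}
By multilinearity there are elements $c_i=(a_i)_{(j_i)}b_i$, with
$j_i\ge0$, such that $c_1(w_1)\cdots c_n(w_n)\1\ne0$. In the graded case
we may take the $a_i$ and $b_i$ homogeneous. Choose a locality bound $N$
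for them. Proposition \ref{estimate} provides a constant $K$ such that
$\dim F_m/F_{m-1}\ge p_n(m-K)$ for all large $m$.

For $S=\{b_1,\dots,b_n\}$, \eqref{ungraded} and \eqref{partitions} give
$$\gamma_S(m+Nn^2+2n)\ge\dim F_m/Z\ge\sum_{i\le m}p_n(i-K)-O(1)
\sim\frac{m^n}{(n!)^2},$$
which proves (1). In the graded case, \eqref{graded} gives
$\dim V_d\ge p_n(d-\eta-K)$ for all $d$ from some $d_0$ on. Then (2)
holds with $\kappa=\max(d_0,\eta+K)$.
\end{proof}

\begin{rem}
The algebra $H(n)$ of Example \ref{truncated} attains equality in the
last inequality of the theorem, for every $n$.
\end{rem}

\begin{cor}\label{reducedcommutative}
A reduced vertex algebra of polynomial growth is commutative. So is a
reduced graded vertex algebra for which $\dim V_d$ is bounded by a fixed
polynomial in $d$ for infinitely many $d>0$.
\end{cor}
\begin{proof}
Let $V$ be reduced, and suppose that $c=a_{(j)}b\ne0$ for some $j\ge0$.
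By Lemma \ref{nonilpotents}, $c(w_1)\cdots c(w_n)\1\neq0$ for every $n$.
So $[V,V]^n\neq0$ for every $n$, and Theorem \ref{main}(2) settles the
graded case. Moreover, in the proof of Theorem \ref{main}(1) we may take
$c_i=c$ and $S=\{b\}$, whatever $n$ is. Hence $\gamma_{\{b\}}$ is not
bounded by any polynomial.
\end{proof}

\subsection{Growth of simple vertex algebras}

The shift in Proposition \ref{estimate} is quadratic in $n$, as long as
$N$ and $t$ are kept under control. This allows us to let $n$ grow with
the degree.

\begin{thm}\label{gap}
Let $V$ be a non-commutative simple vertex algebra. More generally, let
$V$ be any vertex algebra with an element $c\in[V,V]$ such that
$(c_{(-1)})^n\1\ne0$ for all $n$. Then there are $\varepsilon>0$ and a
finite set $S\subset V$ such that
$$\gamma_S(d)\ge e^{\varepsilon\sqrt d}\qquad\text{for all large }d.$$
If $V$ is graded, then also $\dim V_d\ge e^{\varepsilon\sqrt d}$ for some
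$\varepsilon>0$ and all large $d$.
\end{thm}
\begin{proof}
If $V$ is simple and non-commutative, then the ideal $[V,V]$ equals $V$,
and we may take $c=\1$.

Write $c$ as a finite sum of elements $a_{(j)}b$ with $j\ge0$, taking all
the $a$ and $b$ homogeneous if $V$ is graded. Let $S$ be the set of all
these $a$ and $b$, and let $N$ be a locality bound for $S$. Fix $n\geq1$.
The constant term of $c(w_1)\cdots c(w_n)\1$ is $(c_{(-1)})^n\1\ne0$. So
there are summands $c_1,\dots,c_n$ of $c$, possibly repeated, to which
Proposition \ref{estimate} applies with $t=0$.

Among the $r+1$ consecutive integers starting from $(3N+1)n^2$, at least
one is not an exception. We thus find $m\le(4N+1)n^2$ with
$$\dim F_m/F_{m-1}\ge p_n(n^2)\ge2^{n-1}.$$
By \eqref{ungraded}, $\gamma_S(d)\ge2^{n-1}$ for all $d\ge(5N+3)n^2$.

If $V$ is graded, \eqref{graded} shows that
$\dim(V/Z)_{m+\eta}\ge2^{n-1}$. Here $m+\eta\le Cn^2$ for a constant $C$
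independent of $n$. As $\D$ is injective on $V/Z$, we get
$\dim V_d\ge2^{n-1}$ for all $d\ge Cn^2$.

In either case, for a given $d$ we take the largest admissible $n$. It is
the integer part of a fixed positive multiple of $\sqrt d$, and the claim
follows.
\end{proof}

\begin{rem}
The exponent $\sqrt d$ cannot be improved. The free boson $H/(c-1)H$ is
simple and non-commutative, and its component of degree $d$ has
dimension equal to the number of partitions of $d$, which is at most
$e^{\pi\sqrt{2d/3}}$. Our constant $\varepsilon$ depends on $V$.
\end{rem}

\section{Reduced vertex algebras of slow growth}\label{slow}

We conclude by showing that the growth assumption in Corollary
\ref{reducedcommutative} cannot be relaxed. In particular, Theorem
\ref{gap} does not extend to all non-commutative reduced vertex algebras.

\begin{thm}\label{slowexample}
Let $f:\N\to\mathbb R$ satisfy $f(d)/d^{\,n}\to\infty$ for every $n$.
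There is a non-commutative graded vertex algebra
$V=\bigoplus_{d\ge0}V_d$, generated by two elements, such that
\begin{itemize}
\item $Y(u,z)v\ne0$ for all non-zero $u,v\in V$, so that $V$ is reduced;
\item $\dim V_{\le d}\le f(d)$ for all large $d$.
\end{itemize}
\end{thm}

Let $\mathfrak n$ be the Heisenberg Lie algebra with basis $x,y,c=[x,y]$,
and let $W$ be its universal affine vertex algebra at level zero. It is
generated by $x$ and $y$, and has a basis of ordered monomials in the
negative modes of $x,y,c$. Besides the grading in which $x,y,c$ have
degree one, it has a decomposition $W=\bigoplus_{n\ge0}W^{(n)}$ by
\emph{charge}, where $x,y,c$ have charges $1,1,2$. The space $W^{(n)}$ is
spanned by the coefficients of the series
\begin{equation}\label{words}
u_1(s_1)\cdots u_n(s_n)\1,\qquad u_i\in\{x,y\}.
\end{equation}

We shall obtain $V$ as a quotient of $W$, by letting symmetric
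polynomials act on $W$ in the spirit of the functional models of
\cite{SF}. Adjoin to $\mathfrak n$ the derivation $h$ that measures
charge, and embed $W$ in the level zero universal affine vertex algebra
of $\C h\ltimes\mathfrak n$. For $l\ge0$ and $u\in\{x,y\}$ we have
$h_{(l)}\1=0$ and $[h_{(l)},u(s)]=s^lu(s)$. So $h_{(l)}$ multiplies
\eqref{words} by $s_1^l+\dots+s_n^l$. It follows that the ring
$\Lambda_n$ of symmetric polynomials in $s_1,\dots,s_n$ acts on
$W^{(n)}$, the $l$-th power sum acting as $h_{(l)}$. A homogeneous
element of $\Lambda_n$ of degree $l$ lowers degrees by $l$.

For $P\in\Lambda_{n+m}$, we regard
$$P(s+z,t)=P(s_1+z,\dots,s_n+z,t_1,\dots,t_m)$$
as an element of $\Lambda_n\otimes\Lambda_m\otimes\C[z]$. Here $z$ is
again a single variable. Define
$$\YY:W\otimes W\otimes\C[z]\to W((z)),\qquad
\YY(u\otimes v\otimes g)=g(z)Y(u,z)v.$$

\begin{lemma}\label{nondegenerate}
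The map $\YY$ is injective, and $P\,\YY(\xi)=\YY(P(s+z,t)\,\xi)$ for all
$P\in\Lambda_{n+m}$ and $\xi\in W^{(n)}\otimes W^{(m)}\otimes\C[z]$.
\end{lemma}
\begin{proof}
It suffices to check the formula for power sums, where it is
\eqref{modes} with $a=h$.

Injectivity is an instance of Li's non-degeneracy theorem for vertex
algebras with a PBW basis \cite{Li}; here is a direct argument. The map
$\YY$ respects the PBW filtration, so we may replace $W$ by its
associated graded. This is the commutative vertex algebra of
differential polynomials in $x,y,c$, in which $Y(u,z)v=(e^{z\D}u)v$.
Suppose that $\sum_ig_i(z)(e^{z\D}u_i)v_i=0$. Substitute for $(x,y,c)$ a
triple $\theta$ of polynomials in one variable, and evaluate at $0$.
This gives the polynomial identity
$$\sum_ig_i(z)\,u_i[\theta](z)\,v_i[\theta](0)=0.$$
For $z_0\ne0$, any finite number of derivatives of $\theta$ at $z_0$ and
at $0$ can be prescribed independently. Hence
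$\sum_ig_i(z_0)\,u_i\otimes v_i=0$ for all $z_0\ne0$, and
$\sum_iu_i\otimes v_i\otimes g_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slowexample}]
Choose positive integers $M_3<M_4<\cdots$ such that $f(d)\ge(3d+1)^n$
whenever $n\geq3$ and $d\ge2M_n$. Define
$$\Phi_n=\prod_{\substack{A\subset\{1,\dots,n\}\\|A|\ge3}}
\Bigl(\sum_{\substack{i,j\in A\\ i<j}}(s_i-s_j)^2\Bigr)^{M_{|A|}}
\in\Lambda_n,\qquad
J=\bigoplus_{n\ge0}\ker\bigl(\Phi_n|_{W^{(n)}}\bigr).$$
In particular $\Phi_0=\Phi_1=\Phi_2=1$. Each $\Phi_n$ is homogeneous and
invariant under simultaneous translation of the variables. Therefore
$$\Phi_{n+m}(s+z,t)=\Psi\cdot\Phi_n(s)\Phi_m(t),$$
where $\Psi\in\Lambda_n\otimes\Lambda_m\otimes\C[z]$ collects the factors
for which $A$ meets both groups of variables.

At $s=t=0$, each of these factors is a positive multiple of a power of
$z$. So $\Psi$ acts on $W^{(n)}\otimes W^{(m)}\otimes\C[z]$ as a non-zero
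monomial in $z$, plus terms that lower the degree in $W\otimes W$. Hence
it acts injectively. For $u\in W^{(n)}$ and $v\in W^{(m)}$, Lemma
\ref{nondegenerate} gives
$$\Phi_{n+m}\,Y(u,z)v=\YY\bigl(\Psi\cdot(\Phi_nu\otimes\Phi_mv\otimes1)\bigr).$$
Since $\YY$ is injective too, we obtain
\begin{equation}\label{prime}
Y(u,z)v\in J((z))\quad\Longleftrightarrow\quad u\in J\ \text{ or }\ v\in J.
\end{equation}

The implication from right to left, together with $\D u=u_{(-2)}\1$, shows
that $J$ is an ideal. It is homogeneous for both degree and charge. Put
$V=W/J$. The other implication in \eqref{prime}, applied to components of
highest charge, shows that $Y(u,z)v\ne0$ for all non-zero $u,v\in V$. As
$\Phi_2=1$, the element $c=x_{(0)}y$ is non-zero in $V$, so $V$ is not
commutative.

Finally, let $d\ge2M_3$, and let $\nu$ be the largest integer with
$2M_\nu\le d$. If $n>\nu$, then $\deg\Phi_n\ge2M_n>d$, so all elements of
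$W^{(n)}$ of degree at most $d$ lie in $J$. Thus $V_{\le d}$ is spanned by
the images of monomials with at most $\nu$ factors, each factor being one
of the $3d$ modes $x_{(-i)},y_{(-i)},c_{(-i)}$ with $1\le i\le d$. We
conclude that $\dim V_{\le d}\le(3d+1)^\nu\le f(d)$.
\end{proof}

\end{document}
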